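\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Diagonal Transitivity Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On weak mixing, strong transitivity and dense diagonal orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwietniak and Oprocha proved that every weakly mixing and strongly transitive continuous map of a compact metric space is $\Delta$-transitive. We obtain this theorem by one short induction, based on the fact that a syndetic set meets a thick set. Transitivity of $f\times f^2\times\ldots\times f^m$, which the earlier elementary proofs have to establish first, is not used. For minimal maps we add an independent proof by compactness.
\end{abstract}

\maketitle

\section{Introduction}

By the topological form of van der Waerden's theorem, every nonempty open set in a minimal system is visited by some orbit at times $0,n,2n,\ldots,mn$. Under weak mixing much more is true: each of these visits can be directed to a different open set, chosen in advance. This note is about how little is needed to prove it.

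Let $f$ be a continuous map of a compact metric space $X$ to itself. In the terminology of Moothathu \cite{Mo}, the map $f$ is
\begin{description}
\item[$(\star)$] \emph{multi-transitive}, if all the products $f\times f^2\times\ldots\times f^m$ are transitive;
\item[$(\star\star)$] \emph{$\Delta$-transitive}, if for each of these products the points $x$ such that $(x,\ldots,x)$ has a dense orbit in $X^m$ form a residual subset of $X$.
\end{description}
Glasner \cite{G94} used structure theory to prove $(\star\star)$ for weakly mixing minimal homeomorphisms, and Moothathu \cite{Mo} found an elementary proof. Kwietniak and Oprocha then removed the assumption of invertibility.

\begin{main}[{\cite[Theorems 4 and 5]{KO}}]
If $f$ is weakly mixing and strongly transitive, in particular if $f$ is weakly mixing and minimal, then $f$ is $\Delta$-transitive.
\end{main}

The proof in \cite{KO} has three stages. The first is property $(\star)$, quoted from \cite[Corollary 2]{Mo}. This is a theorem in its own right. It is usually proved by showing that the sets of transfer times of all iterates of $f$ are thickly syndetic, and that thickly syndetic sets form a filter. The second stage \cite[Lemma 3]{KO} uses $(\star)$ in a recursive construction of nested open sets, and the third is an induction on $m$. Huang, Shao and Ye \cite[Section 4, Case 1]{HSY} go through the same stages for minimal homeomorphisms, and show in addition that the admissible differences $n$ form a syndetic set. Recently Glasner \cite[Section 3]{G26}, working with two commuting minimal homeomorphisms, replaced the nested sets by the remark that a finite union of nowhere dense sets is nowhere dense. His argument also takes transitivity of the product as its input.

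This suggests a question: \emph{Is it necessary to prove $(\star)$ on the way to $(\star\star)$?} We show in Section~\ref{sec:main} that it is not. If syndeticity is made part of the statement, then the induction hypothesis can be used \emph{twice}, and its first use does the work of the first two stages. All we need from weak mixing is the classical fact that the sets of transfer times are thick.

It is this double use of the hypothesis that we offer as new. The calculation that ends the induction step comes from \cite{KO}, and our intersection of finitely many dense open sets is the complementary form of the device in \cite{G26}. Playing thick sets against syndetic ones goes back to Furstenberg \cite{F}. Syndeticity is also fed back into an induction in \cite{HSY}, where it serves to handle nonlinear polynomials once the linear case is known.

Section~\ref{sec:min} is not needed for the theorem. It gives a different proof for minimal maps, which uses neither $(\star)$, nor syndetic sets, nor strong transitivity.

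\section{Preliminaries}

Throughout, $X$ is a compact metric space, $f\colon X\to X$ is continuous, and $\N=\{1,2,\ldots\}$. For $m\ge0$ and $U_0,\ldots,U_m\subset X$ put
\[
N(U_0,\ldots,U_m)=\bigl\{n\in\N : U_0\cap f^{-n}(U_1)\cap\ldots\cap f^{-mn}(U_m)\neq\emptyset\bigr\}.
\]
The map $f$ is \emph{transitive} if $N(U,V)\ne\emptyset$ whenever $U,V$ are nonempty and open, and \emph{weakly mixing} if $f\times f$ is transitive. It is \emph{strongly transitive} if each nonempty open $U$ satisfies $X=f(U)\cup\ldots\cup f^M(U)$ for some $M$. A set $K$ is \emph{invariant} if $f(K)\subset K$, and $f$ is \emph{minimal} if $X$ is the only nonempty closed invariant set. Each of these four properties makes the compact set $f(X)$ dense, so all our maps are onto.

A subset of $\N$ is \emph{thick} if it contains arbitrarily long blocks of consecutive integers, and \emph{syndetic} if it meets every sufficiently long block. Thus a thick set meets every syndetic set. Note also that if $T$ is thick and $m\geq 1$, then $\{k\in\N: mk\in T\}$ is thick.

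We recall Furstenberg's lemma together with its usual proof. Section~\ref{sec:main} needs it only for a single set $N(U,V)$.

\begin{lem}[\cite{F}]\label{lem:F}
If $f$ is weakly mixing, then every finite intersection of sets $N(U,V)$, with $U,V$ nonempty and open, is thick.
\end{lem}

\begin{proof}
Given nonempty open $U,V,U',V'$, weak mixing provides $k\in N(U,U')\cap N(V,V')$, and then
\[
N\bigl(U\cap f^{-k}(U'),\,V\cap f^{-k}(V')\bigr)\subset N(U,V)\cap N(U',V').
\]
So every intersection in question contains a single set $N(U,V)$ of the same kind, and is nonempty. In particular, for each $r$ there is $n\in\bigcap_{s=0}^r N(U,f^{-s}(V))$, which means that $n,\ldots,n+r\in N(U,V)$.
\end{proof}

\section{Syndetic sets and $\Delta$-transitivity}\label{sec:main}

The Diagonal Transitivity Theorem (Theorems~\ref{thm:st} and~\ref{thm:min} below) is a direct consequence of the following statement.

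\begin{thm}\label{thm:synd}
Let $f$ be weakly mixing and strongly transitive. Then $N(U_0,\ldots,U_m)$ is syndetic for every $m\ge0$ and all nonempty open sets $U_0,\ldots,U_m\subset X$.
\end{thm}

\begin{proof}
We use induction on $m$, starting from $N(U_0)=\N$. Let $m\ge1$, and choose $M$ with $X=\bigcup_{j=1}^M f^j(U_0)$. For $1\le i\le m$ and $1\le j\le M$ the set $U_{i,j}=f^{-(i-1)j}(U_i)$ is nonempty and open. Consider the open sets
\[
G_j=\bigcup_{k\in\N}\ \Bigl(\,\bigcap_{i=1}^{m-1}f^{-ik}(U_{i,j})\Bigr)\times f^{-mk}(U_{m,j})\ \subset\ X\times X,
\]
where an empty intersection stands for $X$. A nonempty open rectangle $A\times B$ meets the $k$th term of this union exactly when
\[
k\in N(A,U_{1,j},\ldots,U_{m-1,j})\qquad\text{and}\qquad mk\in N(B,U_{m,j}).
\]
The first condition holds for a syndetic set of $k$ by the induction hypothesis, and the second for a thick set of $k$ by Lemma~\ref{lem:F}. Hence each $G_j$ is dense, and there is a point $(x,y)\in G_1\cap\ldots\cap G_M$. Choose $k_j$ so that $(x,y)$ lies in the $k_j$th term of $G_j$. The open sets
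\[
V_i=\bigcap_{j=1}^M f^{-ik_j}(U_{i,j}),\qquad i=1,\ldots,m,
\]
are nonempty, since $x\in V_i$ for $i<m$ and $y\in V_m$. By the induction hypothesis again, $N(V_1,\ldots,V_m)$ is syndetic.

Take any $n$ in this set, and a point $v$ with $f^{(i-1)n}(v)\in V_i$ for $i=1,\ldots,m$. As $X=f^n(X)=\bigcup_{j=1}^M f^{n+j}(U_0)$, we can write $v=f^{n+j}(u)$ with $u\in U_0$ and $1\le j\le M$. Then
\[
f^{i(n+j+k_j)}(u)=f^{(i-1)j+ik_j}\bigl(f^{(i-1)n}(v)\bigr)\in f^{(i-1)j}(U_{i,j})\subset U_i
\]
for $i=1,\ldots,m$, that is, $n+j+k_j\in N(U_0,\ldots,U_m)$. Since $n$ ranges over a syndetic set and the shifts $j+k_j$ are bounded independently of $n$, the set $N(U_0,\ldots,U_m)$ is syndetic.
\end{proof}

\begin{thm}\label{thm:st}
Every weakly mixing and strongly transitive continuous map of a compact metric space is $\Delta$-transitive.
\end{thm}

\begin{proof}
This is the standard Baire argument, as in \cite[Proposition 1]{Mo}. Fix $m\geq1$ and a countable base of nonempty open sets. For $U_1,\ldots,U_m$ from this base, the open set $\bigcup_{n\in\N}\bigcap_{i=1}^m f^{-in}(U_i)$ is dense by Theorem~\ref{thm:synd}. The intersection of these countably many sets is residual. If $x$ belongs to it, then the orbit of $(x,\ldots,x)$ under $f\times f^2\times\ldots\times f^m$ enters every basic set $U_1\times\ldots\times U_m$.
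\end{proof}

\begin{thm}\label{thm:min}
Every weakly mixing and minimal continuous map of a compact metric space is $\Delta$-transitive.
\end{thm}

\begin{proof}
Let $U$ be nonempty and open. The complement of $\bigcup_{j\ge0}f^{-j}(U)$ is a proper closed invariant set, so it is empty. By compactness, $X=\bigcup_{j=0}^{M-1}f^{-j}(U)$ for some $M$. Applying the surjection $f^M$ we get $X=\bigcup_{j=1}^M f^j(U)$. Thus $f$ is strongly transitive, and Theorem~\ref{thm:st} applies.
\end{proof}

\section{Minimality and invariant relations}\label{sec:min}

When $f$ is minimal, one can work with closed invariant sets in place of sets of integers. Write $\sigma$ for the map $f\times\ldots\times f$ on any power of $X$, and let
\[
\tau_m=\mathrm{id}\times f\times\ldots\times f^m\colon X^{m+1}\to X^{m+1}.
\]
The idea is that $\tau_m$ holds the first coordinate still while weak mixing spreads the last one over $X$. This produces one full fibre in an invariant set, and the induction hypothesis supplies all the others. For homeomorphisms the next statement follows from the results of \cite{G94}, so the point here is the proof.

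\begin{thm}\label{thm:rel}
Let $f$ be weakly mixing and minimal, and let $m\ge0$. If $L\subset X^{m+1}$ is nonempty, closed, and invariant under $\sigma$ and $\tau_m$, then $L=X^{m+1}$.
\end{thm}

\begin{proof}
For $m=0$ this is minimality. Let $m\ge1$ and assume the statement for $m-1$. Replacing $L$ by $\bigcap_{n\ge0}\sigma^n(L)$, we may suppose that $\sigma(L)=L$. Let $P$ be the projection of $L$ to the last $m$ coordinates. On these coordinates $\tau_m$ acts as $\tau_{m-1}\sigma$. Hence $\sigma(P)=P$ and $\tau_{m-1}(P)=\tau_{m-1}\sigma(P)\subset P$, so $P=X^m$.

Fix $z\in X^{m-1}$ (the empty tuple if $m=1$) and $\eps>0$. Cover $X$ by finitely many closed sets $B$ of diameter less than $\eps$. Since $P=X^m$, the closed sets
\[
C_B=\{y\in X:(b,z,y)\in L\text{ for some }b\in B\}
\]
cover $X$, so one of them contains a nonempty open set $U$. Cover $X$ also by finitely many nonempty open sets $V$ of diameter less than $\eps$. By Lemma~\ref{lem:F}, some multiple $mn$ of $m$ lies in all the sets $N(U,V)$, and so $f^{mn}(C_B)$ is $\eps$-dense.

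Apply $\tau_m^n$ to the points $(b,z,y)\in L$ with $b\in B$. The images lie in $L$, their first coordinates remain in $B$, their middle coordinates agree, and their last coordinates are $\eps$-dense. Thus for some $w_\eps\in X^m$ every point of $\{w_\eps\}\times X$ is within $\eps$ of $L$ in the maximum metric. Taking a limit point of $w_\eps$ as $\eps\to0$, we see that
\[
F=\{w\in X^m:\{w\}\times X\subset L\}
\]
is nonempty. This set is closed, and it is invariant under $\sigma$ and $\tau_{m-1}$ because $f$ is onto. Therefore $F=X^m$, that is, $L=X^{m+1}$.
\end{proof}

To recover Theorem~\ref{thm:min}, take for $L$ the closure of $\{(x,f^n(x),\ldots,f^{mn}(x)):x\in X,\ n\in\N\}$. Theorem~\ref{thm:rel} gives $N(U_0,\ldots,U_m)\ne\emptyset$ for all nonempty open $U_0,\ldots,U_m$, which is all that the Baire argument requires.

\end{document}
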